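\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tcM}{\tilde{\mathcal{M}}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
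\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of W$^*$-superrigidity]{A short proof of W$^*$-superrigidity for mixing Gaussian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boutonnet's theorem that mixing Gaussian actions of ICC w-rigid groups are W$^*$-superrigid, and of its counterpart for non-amenable product groups. As in the original, the result covers free $s$-malleable $2$-mixing actions and allows amplifications. The proof does not classify the dual co-action and uses no conjugacy criterion. It rests on one statement, which locates an abelian subalgebra normalized by a sequence of unitaries on which the malleable deformation converges uniformly.
\end{abstract}

\maketitle

\section{Introduction}

A free ergodic probability measure preserving (pmp) action $\Gamma\curvearrowright X$ is \emph{W$^*$-superrigid} if every free ergodic pmp action $\Lambda\curvearrowright Y$ with $L^\infty(Y)\rtimes\Lambda\simeq L^\infty(X)\rtimes\Gamma$ is conjugate to it. Building on Popa's strong rigidity theorem \cite{Po06a,Po06b}, Ioana \cite{Io11} established this property for Bernoulli actions of ICC \emph{w-rigid} groups, that is, ICC groups having an infinite normal subgroup with the relative property (T). Ioana, Popa and Vaes \cite{IPV13} then treated Bernoulli actions of non-amenable ICC product groups. Boutonnet \cite{Bo13} extended both results to Gaussian actions.

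\begin{thma}[Boutonnet]
The Gaussian action of a mixing orthogonal representation of an ICC w-rigid group is W$^*$-superrigid.
\end{thma}

\begin{thmb}[Boutonnet]
Let $\Gamma$ be a non-amenable ICC direct product of two infinite groups. Let $\pi$ be a mixing orthogonal representation of $\Gamma$ having a tensor power weakly contained in the regular representation. Then the Gaussian action of $\pi$ is W$^*$-superrigid.
\end{thmb}

Both are instances of the following statement, which combines Theorem C and Theorem 3.10 of \cite{Bo13}. The notions of $s$-malleability and $2$-mixing are recalled in Section \ref{sec.actions}. We write $\sigma_0$ for the Koopman representation of an action $\sigma$ on $L^2(X)\ominus\C1$.

\begin{thmc}
Let $\Gamma\curvearrowright^\sigma X$ be a free, $s$-malleable, $2$-mixing pmp action of an ICC group. Suppose that either
\begin{enumerate}[(a)]
\item $\Gamma$ is w-rigid, or
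\item $\Gamma=\Gamma_1\times\Gamma_2$ with $\Gamma_1$ non-amenable and $\Gamma_2$ infinite, and $\sigma_0^{\otimes l}$ is weakly contained in the regular representation for some $l\geq1$.
\end{enumerate}
If $\Lambda\curvearrowright Y$ is a free ergodic pmp action and $L^\infty(X)\rtimes\Gamma\simeq(L^\infty(Y)\rtimes\Lambda)^r$ for some $r\geq1$, then $r=1$ and the two actions are conjugate.
\end{thmc}

The purpose of this article is to give a shorter proof of Theorem C.

\subsection*{Steps of the earlier proofs}

Put $A=L^\infty(X)$ and $B=L^\infty(Y)$, and suppose that $M=A\rtimes\Gamma=B\rtimes\Lambda$. By Popa's orbit equivalence superrigidity theorems, the problem is to show that $B\prec_MA$. The proofs in \cite{Io11,IPV13,Bo13}, and the one for coinduced actions in \cite{Dr18}, do this by analysing the dual co-action $\Delta(bv_s)=bv_s\otimes v_s$. They have four stages.
\begin{enumerate}[(i)]
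\item The algebra $\Delta(L\Gamma)$ is conjugated into $L\Gamma\ovt L\Gamma$.
\item A localization theorem for abelian subalgebras of $M\ovt M$ shows that $\Delta(A)'\cap(M\ovt M)\prec A\ovt A$.
\item A conjugacy criterion \cite[Section 6]{IPV13} turns (i) and (ii) into a formula for $\Delta$.
\item This formula is shown to be incompatible with $B\nprec_MA$.
\end{enumerate}
Stages (ii) and (iii) are long. In \cite{Bo13}, stage (ii) needs a lower bound on the height of the normalizing unitaries, followed by an inductive approximation of Fourier coefficients by convex sets.

\subsection*{What is done instead}

We work with $B$ itself, inside $M$. Let $(\alpha_t)$ be the malleable deformation.
\begin{enumerate}[{\bf Step (1).}]
\item There are $s_n\in\Lambda$ such that $\alpha_t$ is uniformly close to the identity on the unitaries $v_{s_n}$ for suitable small $t$, while each Fourier coefficient of $v_{s_n}$ with respect to $A\rtimes\Gamma$ tends to $0$ (Proposition \ref{transfer}).
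\item An abelian subalgebra normalized by such a sequence either embeds into $L\Gamma$ or has a relative commutant that embeds into $A$ (Theorem \ref{key}).
\end{enumerate}
A Cartan subalgebra cannot embed into $L\Gamma$, so $B\prec_MA$. The co-action is used only in Step (1), and only its second leg is deformed.

The gain comes from the fact that Step (2) does not require the normalizing unitaries to lie in $L\Gamma$. Its proof uses the following observation. If $v,w\in M$ are contractions and $z\in A$, then in $(A\ovt A)\rtimes\Gamma$ one has
\[
E_{A\ovt A}(v(1\otimes z)w)=\sum_{g\in\Gamma}f_g\otimes\sigma_g(z),\qquad\text{where }\sum_g|f_g|\leq1.
\]
The bound is the Cauchy--Schwarz inequality. So once the deformation has moved an element of $B$ into the second copy of $A$, its conjugates are automatically built from averages of translates of fixed functions. No height estimate and no induction are needed.

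\subsection*{Relation to earlier work}

Step (1) is the transfer of rigidity principle of Popa and Vaes \cite[Section 3]{PV10}, in the uniform form found in \cite{Va13}. The plan of playing rigid normalizers against the commutativity of $B$ comes from \cite{PV10,Pe09,CP13,Va13}. In those papers the deformation is the identity on $A$ and comes from the geometry of $\Gamma$, whereas here it is the identity on $L\Gamma$.

For normalizers in $L\Gamma$, the dichotomy of Step (2) is due to Ioana \cite[Theorem 6.2]{Io11} and Boutonnet \cite[Corollary 3.9]{Bo13}. The first half of our proof streamlines the argument of \cite[Theorem 3.8]{Bo12} and \cite[Theorem 2.9]{Bo13}. The idea of conjugating by commuting unitaries with spread out Fourier coefficients is Ioana's, and the use of $2$-mixing for this purpose is Boutonnet's. What is new is Lemma \ref{average}, and the extension of the dichotomy that makes the two-step proof possible.

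No result of \cite{Io11,IPV13,Bo12,Bo13} is assumed. Apart from standard facts about intertwining, bimodules and Cartan subalgebras, we quote only Popa's orbit equivalence superrigidity theorems, as the earlier proofs do. We do not reprove the localization theorem for $M\ovt M$ of \cite{Bo13} or its application to group factors, since Theorem C does not need them.

\subsection*{Organization of the article}

Section 2 contains the background, with proofs of the deformation/rigidity statements that we use. Section 3 carries out Step (2). Section 4 carries out Step (1) and concludes.

\section{Preliminaries}

Groups are countable, and representations act on non-zero separable Hilbert spaces. Tracial von Neumann algebras other than ultrapowers have separable predual. We put $\langle x,y\rangle=\tau(y^*x)$. Throughout, $\Gamma\curvearrowright^\sigma A=L^\infty(X)$ is a pmp action of an infinite group, and $M=A\rtimes\Gamma$.

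\subsection{Intertwining by bimodules}

\begin{thm}[{Popa, \cite[Theorem 2.1 and Corollary 2.3]{Po06a}}]\label{intertwining}
Let $R$ be a tracial von Neumann algebra, and let $P\subset pRp$ and $Q\subset qRq$ be von Neumann subalgebras. Let $\cG\subset\cU(P)$ be a group generating $P$. The following are equivalent.
\begin{itemize}
\item There are projections $e\in P$, $f\in Q$, a normal unital $*$-homomorphism $\psi:ePe\to fQf$ and a non-zero partial isometry $w\in eRf$ with $xw=w\psi(x)$ for all $x\in ePe$.
\item No sequence $(u_n)$ in $\cG$ satisfies $\|E_Q(x^*u_ny)\|_2\to0$ for all $x,y\in pRq$.
\end{itemize}
When $q=1$, they are also equivalent to the existence of a non-zero $P$-central vector in $pL^2(\langle R,e_Q\rangle)p$.
\end{thm}

In this situation one writes $P\prec_RQ$, or $P\prec Q$. We need two standard complements. First, $P\prec Q$ implies $Q'\cap qRq\prec P'\cap pRp$ \cite[Lemma 3.5]{Va08}. Second, two Cartan subalgebras $P,Q$ of a II$_1$ factor with $P\prec Q$ are unitarily conjugate \cite[Theorem A.1]{Po06c}.

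For $x$ in a crossed product $C\rtimes\Gamma$, let $x_g=E_C(xu_g^*)$ denote its Fourier coefficients.

\begin{defn*}
A sequence $(x_n)$ in $C\rtimes\Gamma$ \emph{escapes} if it is bounded and $\|x_{n,g}\|_2\to0$ for every $g\in\Gamma$.
\end{defn*}

By Theorem \ref{intertwining}, a group of unitaries $\cG$ in a corner of $C\rtimes\Gamma$ contains an escaping sequence if and only if $\cG''\nprec C$. The next lemma and its corollary are forms of Popa's mixing technique \cite[Section 3]{Po06a}.

\begin{lem}\label{mixing}
Suppose that $\sigma$ is mixing, and let $\Gamma\curvearrowright C$ be a trace preserving action. Put $R=C\rtimes\Gamma$ and $\tilde R=(C\ovt A)\rtimes\Gamma$. Let $(x_n)$ be an escaping sequence in $R$.
\begin{enumerate}
\item For all $\zeta,\zeta'\in\tilde R\ominus R$ we have $\|E_R(\zeta x_n\zeta')\|_2\to0$.
\item Suppose that the $x_n$ are unitaries of a corner $fRf$. If $y\in f\tilde R$ satisfies $x_ny=yx_n'$ for some bounded sequence $(x_n')$ in $R$, then $y\in R$.
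\end{enumerate}
The same holds when all limits are taken along an ultrafilter.
\end{lem}

\begin{proof}
(1) By linearity, density and $R$-bimodularity, we may take $\zeta=1\otimes z$ and $\zeta'=1\otimes z'$ with $z,z'\in A\ominus\C1$. Then $E_R(\zeta x_n\zeta')=\sum_g\tau(z\sigma_g(z'))x_{n,g}u_g$. This tends to $0$ because $\tau(z\sigma_g(z'))\to0$ as $g\to\infty$.

(2) The element $\zeta=y-E_R(y)$ satisfies $x_n\zeta=\zeta x_n'$. Hence
\[
\|\zeta\|_2^2=\langle x_n\zeta,\zeta x_n'\rangle=\langle E_R(\zeta^*x_n\zeta),x_n'\rangle\to0.\qedhere
\]
\end{proof}

\begin{cor}\label{cartan}
Suppose that $\Gamma$ is ICC and that $\sigma$ is free and mixing. Let $B$ be a Cartan subalgebra of a non-zero corner $pMp$. Then $B\nprec_ML\Gamma$, and $L\Gamma_0\nprec_MB$ for every infinite subgroup $\Gamma_0<\Gamma$.
\end{cor}

\begin{proof}
Suppose that $B\prec L\Gamma$, and take $e,f,\psi,w$ as in Theorem \ref{intertwining}. Choose $b_n\in\cU(Be)$ tending weakly to $0$, so that $(\psi(b_n))$ escapes. If $u\in\cU(pMp)$ normalizes $B$, then
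\[
\psi(b_n)\,w^*uw=w^*uw\,\psi(eu^*b_nu).
\]
Lemma \ref{mixing}(2), with $C=\C$, gives $w^*uw\in L\Gamma$. Thus $w^*Mw\subset L\Gamma$, so $M$ and $L\Gamma$ share a non-zero corner. Since $L\Gamma$ is a factor, this forces $M=L\Gamma$, which is absurd.

The same lemma gives $(L\Gamma_0)'\cap M\subset L\Gamma$. So $L\Gamma_0\prec B$ would imply $B=B'\cap pMp\prec L\Gamma$.
\end{proof}

\subsection{Malleable actions and Gaussian actions}\label{sec.actions}

Put $\tA=A\ovt A$, equipped with the diagonal action, which we also denote by $\sigma$. Identify $A$ with $A\otimes1$. The action is \emph{$s$-malleable} \cite{Po08} if there are a continuous flow $(\alpha_t)_{t\in\R}$ and an involution $\beta$ of trace preserving automorphisms of $\tA$, commuting with $\Gamma$, such that
\[
\alpha_1(A\otimes1)=1\otimes A,\qquad\beta|_{A\otimes1}=\id,\qquad\beta\alpha_t=\alpha_{-t}\beta.
\]
These automorphisms extend to $\tM=\tA\rtimes\Gamma\supset M$ by fixing each $u_g$.

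The action is \emph{$2$-mixing} if $\tau(a\sigma_g(b)\sigma_h(c))\to\tau(a)\tau(b)\tau(c)$ as $g,h,g^{-1}h\to\infty$, for all $a,b,c\in A$. As observed in \cite{Bo13}, this is equivalent to
\begin{equation}\label{twomixing}
\lim_{g,h\to\infty}\big(\tau(a\sigma_g(b)\sigma_h(c))-\tau(a)\tau(\sigma_g(b)\sigma_h(c))\big)=0\qquad(a,b,c\in A).
\end{equation}
Indeed, each condition implies mixing, by taking $c=1$. Along a subsequence, $g^{-1}h$ is either constant or tends to infinity. In the first case \eqref{twomixing} follows from mixing. In the second case, given mixing, the two conditions say the same thing.

The \emph{Gaussian action} of a representation $\pi:\Gamma\to\mathcal O(H)$ lives on the abelian algebra generated by unitaries $w(\xi)$, $\xi\in H$, with $w(\xi+\eta)=w(\xi)w(\eta)$ and $\tau(w(\xi))=\exp(-\|\xi\|^2)$. It is defined by $\sigma_g(w(\xi))=w(\pi(g)\xi)$; see \cite{PS12}. The following well-known lemma shows that Theorem C implies Theorems A and B.

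\begin{lem}\label{gaussian}
The Gaussian action of a mixing representation $\pi$ of an ICC group is free, $s$-malleable and $2$-mixing. If $\pi^{\otimes l}$ is weakly contained in the regular representation, then so is $\sigma_0^{\otimes l}$.
\end{lem}

\begin{proof}
The kernel of $\pi$ is finite and normal, hence trivial. For $g\neq e$, choose $\xi$ with $\pi(g)\xi\neq\xi$. Then $\sigma_g(w(\xi))w(\xi)^*=w(\pi(g)\xi-\xi)$ differs from $1$ almost everywhere, so the action is free.

The rotations of $H\oplus H$ by the angles $t\pi/2$ and the reflection $\id\oplus(-\id)$ induce $\alpha_t$ and $\beta$ \cite{Fu07}.

It suffices to check \eqref{twomixing} for $a=w(\xi)$, $b=w(\eta)$, $c=w(\eta')$. The ratio of its two terms is then $\exp(-2\langle\xi,\pi(g)\eta+\pi(h)\eta'\rangle)$, which tends to $1$.

Finally, $\sigma_0$ is the direct sum of the symmetric powers of positive degree of the complexification $\pi_\C$. So it is contained in $\pi_\C\otimes\rho$ for some representation $\rho$, and Fell's absorption principle gives the last claim.
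\end{proof}

\subsection{A deformation/rigidity result}\label{sec.deformation}

Suppose that $\sigma$ is $s$-malleable and mixing. Let $N$ be a tracial von Neumann algebra, and put
\[
\cM=N\ovt M=(N\ovt A)\rtimes\Gamma,\qquad\tcM=N\ovt\tM.
\]
We write $\alpha_t$ and $\beta$ for $\id\otimes\alpha_t$ and $\id\otimes\beta$. For $x\in\cM$, put
\[
\delta_t(x)=\alpha_t(x)-\alpha_{-t}(x).
\]
Since $\beta$ fixes $\cM$ pointwise and changes the sign of $\delta_t(x)$, we have $\delta_t(x)\in\tcM\ominus\cM$. Fix a non-zero projection $p\in L\Gamma$, identified with $1\otimes p$. It is fixed by $\alpha_t$ and by $\beta$.

The next proposition is Popa's doubling argument \cite[Section 4]{Po06a}, with the normalizer used as in \cite[Theorem 4.2]{IPV13} and \cite[Theorem 3.4]{Bo12}.

\begin{prop}\label{doubling}
Let $\cG\subset\cU(p\cM p)$ be a subgroup that is normalized by an escaping sequence of unitaries of $p\cM p$.
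\begin{enumerate}
\item If $\cG''\nprec N\ovt L\Gamma$, then for every $t=2^{-j}$, $j\geq1$, the $\|\cdot\|_2$-closed convex hull of $\{\alpha_t(u)^*\alpha_{-t}(u):u\in\cG\}$ contains $0$.
\item If $\cG''\nprec N\otimes1$ and $\sup_{u\in\cG}\|\alpha_t(u)-u\|_2\to0$ as $t\to0$, then $\cG$ contains an escaping sequence.
\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
K_t=\{z\in p\tcM p: uz=z\alpha_t(u)\text{ for all }u\in\cG\},
\]
and let $p_t$ be the supremum of the left supports of the elements of $K_t$. Let $z_t$ be the element of minimal $\|\cdot\|_2$-norm in the closed convex hull of $\{u\alpha_t(u)^*:u\in\cG\}$. By uniqueness, $z_t\in K_t$.

We claim that $p_t\leq p_{2t}$. If $x\in\cU(p\cM p)$ normalizes $\cG$, then $xK_t\alpha_t(x)^*=K_t$, so $x$ commutes with $p_t$. Lemma \ref{mixing}(2) therefore gives $p_t\in\cM$. As $K_{-t}=\beta(K_t)$, it follows that $p_{-t}=\beta(p_t)=p_t$. Since $K_t^*=\alpha_t(K_{-t})$, the right support of $K_t$ is $\alpha_t(p_t)$, which is also the left support of $\alpha_t(K_t)$. Hence $K_t\alpha_t(K_t)$ has left support $p_t$. This set is contained in $K_{2t}$, and the claim follows. In particular, $p_t\leq p_1$ for $t=2^{-j}$, $j\geq0$.

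Next, let $(Q,Q_1)$ be the pair $(N\ovt L\Gamma,\cM)$ in case (1), and the pair $(N\otimes1,N\ovt A)$ in case (2). In both cases, $\alpha_1(A)=1\otimes A$ implies
\[
E_{Q_1}(a\alpha_1(x)a')=aE_Q(x)a'\qquad(a,a'\in A,\ x\in\cM).
\]
Choose $y_n\in\cG$ with $\|E_Q(xy_nx')\|_2\to0$ for all $x,x'\in\cM$. The sets $A\alpha_1(\cM)$ and $\alpha_1(\cM)A$ each span a dense subspace of $L^2(\tcM)$. So $\|E_{Q_1}(z\alpha_1(y_n)z')\|_2\to0$ for all $z,z'\in\tcM$, and consequently
\begin{equation}\label{vanish}
\|E_{Q_1}(y_nzz')\|_2\to0\qquad(z\in K_1,\ z'\in\tcM).
\end{equation}

(1) For $z\in K_1$ we have $\|E_\cM(zz^*)\|_2=\|E_\cM(y_nzz^*)\|_2\to0$. Thus $p_1=0$, and $z_{2t}=0$ for $t=2^{-j}$, $j\geq1$. Applying $\alpha_t\beta$, we find that $0$ is in the closed convex hull of the elements $\alpha_t(u)\alpha_{-t}(u)^*$. Now replace $u$ by $u^*$.

(2) Here $\|z_t-p\|_2\to0$ as $t\to0$, while $p_1z_t=z_t$ for $t=2^{-j}$. So $p_1=p$, and the span of $K_1\tcM$ is $\|\cdot\|_2$-dense in $p\tcM$. By \eqref{vanish}, $\|E_{N\ovt A}(y_nu_g^*)\|_2\to0$ for all $g\in\Gamma$.
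\end{proof}

\subsection{Orbit equivalence superrigidity}

\begin{thm}[{Popa, \cite[Theorem 0.3]{Po07} and \cite[Corollary 1.3]{Po08}}]\label{OE}
Let $\Gamma\curvearrowright^\sigma X$ be free, $s$-malleable and mixing, where $\Gamma$ has no non-trivial finite normal subgroup. Suppose that $\Gamma$ is w-rigid, or that $\Gamma=\Gamma_1\times\Gamma_2$ with both factors infinite and $\sigma_0\otimes\sigma_0$ has no almost $\Gamma_1$-invariant vectors. If the orbit equivalence relation of $\sigma$ is isomorphic to the amplification by $r\geq1$ of that of a free ergodic pmp action $\Lambda\curvearrowright Y$, then $r=1$ and the actions are conjugate.
\end{thm}

This applies under the hypotheses of Theorem C. Indeed, in case (b), almost $\Gamma_1$-invariant vectors for $\sigma_0^{\otimes2}$ would give such vectors for $\sigma_0^{\otimes2l}$, and $\Gamma_1$ would be amenable.

\section{The key step}

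\begin{defn*}
A bounded sequence $(v_n)$ in $M$ is \emph{rigid} if
\[
\liminf_{j\to\infty}\ \sup_n\|\alpha_{2^{-j}}(v_n)-v_n\|_2=0.
\]
\end{defn*}

\begin{thm}\label{key}
Suppose that $\sigma$ is $s$-malleable and $2$-mixing, and let $p\in L\Gamma$ be a non-zero projection. Let $B\subset pMp$ be an abelian von Neumann subalgebra normalized by a rigid escaping sequence $(v_n)$ in $\cU(pMp)$. If $B\nprec_ML\Gamma$, then $B'\cap pMp\prec_MA$.
\end{thm}

Fix a free ultrafilter $\omega$ on $\N$. Let $\cP=\tA^\omega\rtimes\Gamma$ be the von Neumann subalgebra of $\tM^\omega$ generated by $\tA^\omega$ and the $u_g$. It contains $\tM$. The conditional expectation onto $\cP$ is
\[
E(x)=\sum_{g\in\Gamma}E_{\tA^\omega}(xu_g^*)u_g.
\]
It commutes with $\alpha_t$ and maps $M^\omega$ into itself. For $x=(x_n)$, we have $E(x)=0$ if and only if $(x_n)$ escapes along $\omega$.

The $2$-mixing property is used only in the following lemma.

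\begin{lem}\label{average}
Let $v\in M^\omega$ satisfy $E(v)=0$, and let $\xi\in\tM$ and $\eta\in\tM\ominus M$. Then every escaping sequence $(c_m)$ in $\tM$ satisfies
\[
\lim_m\,\langle c_mE(v\xi v^*)c_m^*,\,E(v\eta v^*)\rangle=0.
\]
\end{lem}

\begin{proof}
We may assume that $v$ and the $c_m$ are contractions. Approximate $\xi$ by sums of elements of $(1\otimes A)M$, and expand $E$ in its Fourier series. This shows that $E(v\xi v^*)$ lies in the $\|\cdot\|_2$-closed span of the elements
\[
E_{\tA^\omega}(v(1\otimes z)w)\,u_g\qquad(z\in A,\ w\in M^\omega,\ g\in\Gamma).
\]
The same holds for $\eta$, with $\tau(z)=0$. The forms $(y,y')\mapsto\langle c_myc_m^*,y'\rangle$ are uniformly bounded on $L^2(\cP)$. It therefore suffices to prove that $\tau(b'^*c_mbd_m)\to0$, where $d_m=u_{g_0}c_m^*u_{g_1}^*$ for fixed $g_0,g_1\in\Gamma$, and
\[
b=E_{\tA^\omega}(v(1\otimes z)w),\qquad b'=E_{\tA^\omega}(v(1\otimes z')w').
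\]
Here $z,z'\in A$ and $w,w'\in M^\omega$ are contractions, and $\tau(z')=0$.

Put $\kappa_k=E_{\tA}(b'^*\sigma_k(b))$ and $e_{m,k}=E_{\tA}(u_kd_m)$ for $k\in\Gamma$. Expanding $c_m$ gives
\begin{equation}\label{expand}
\tau(b'^*c_mbd_m)=\sum_{k\in\Gamma}\tau(c_{m,k}\,\kappa_k\,e_{m,k}).
\end{equation}

\emph{Claim.} For every $\eps>0$ there are $\theta_k\in\tA$, $0\leq\theta_k\leq1$, such that $|\kappa_k|\leq\eps+\theta_k$ and $\sum_k\tau(\theta_k)<\infty$.

The claim implies the lemma. Indeed, $\|e_{m,k}\|\leq1$, and both $\sum_k\|c_{m,k}\|_2^2$ and $\sum_k\|e_{m,k}\|_2^2$ are at most $1$. So \eqref{expand} is bounded in modulus by $\eps+\sum_k\tau(|c_{m,k}|\theta_k)$. The $k$-th term of this sum is at most $\tau(\theta_k)$, and it tends to $0$ as $m\to\infty$. By dominated convergence, the sum tends to $0$.

To prove the claim, represent $v$ and $w$ by sequences of contractions $(v_n)$ and $(w_n)$. Then $b$ is represented by
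\[
b_n=\sum_gf_{n,g}\otimes\sigma_g(z),\qquad f_{n,g}=v_{n,g}\,\sigma_g(w_{n,g^{-1}})\in A.
\]
For a contraction $x\in M$ we have $\sum_g|x_g|^2=E_A(xx^*)\leq1$ and $\sum_g\sigma_{g^{-1}}(|x_g|^2)=E_A(x^*x)\leq1$. The pointwise Cauchy--Schwarz inequality and the assumption $E(v)=0$ now give
\begin{equation}\label{weights}
\sum_g|f_{n,g}|\leq1,\qquad\sum_g\sigma_{g^{-1}}(|f_{n,g}|)\leq1,\qquad\lim_{n\to\omega}\|f_{n,g}\|_2=0\quad(g\in\Gamma).
\end{equation}
Define $f'_{n,h}$ from $b'$ in the same way. These functions also satisfy \eqref{weights}. For $a,a'\in A$,
\[
\tau((a\otimes a')\kappa_k)=\lim_{n\to\omega}\sum_{g,h}\tau\big(a\,f'^*_{n,h}\,\sigma_k(f_{n,g})\big)\,\tau\big(a'\sigma_h(z'^*)\sigma_{kg}(z)\big).
\]
By \eqref{weights}, the numbers $\tau(|f'_{n,h}|\sigma_k(|f_{n,g}|))$ have sum at most $1$, and the part of that sum where $g$ or $h$ lies in a given finite set tends to $0$ along $\omega$. So \eqref{twomixing} allows us to replace the last factor by $\tau(a')\varphi(h^{-1}kg)$, where $\varphi(\gamma)=\tau(z'^*\sigma_\gamma(z))$. In other words, $\kappa_k$ is the weak limit along $\omega$ of the contractions
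\[
\sum_{g,h}\varphi(h^{-1}kg)\,f'^*_{n,h}\,\sigma_k(f_{n,g})\in A.
\]
We have $|\varphi|\leq1$. Since $\tau(z')=0$ and $\sigma$ is mixing, the set $L=\{\gamma:|\varphi(\gamma)|>\eps\}$ is finite. Let $\theta_k$ be the weak limit along $\omega$ of
\[
\theta_{n,k}=\sum_{(g,h):\,h^{-1}kg\in L}|f'_{n,h}|\,\sigma_k(|f_{n,g}|).
\]
The first inequality in \eqref{weights} gives $0\leq\theta_k\leq1$ and $|\kappa_k|\leq\eps+\theta_k$. Substituting $k=h\gamma g^{-1}$ and using the second inequality, we get
\[
\sum_k\tau(\theta_{n,k})=\sum_{\gamma\in L}\tau\Big(\sum_h\sigma_{h^{-1}}(|f'_{n,h}|)\cdot\sigma_\gamma\Big(\sum_g\sigma_{g^{-1}}(|f_{n,g}|)\Big)\Big)\leq|L|
\]
for every $n$. Hence $\sum_k\tau(\theta_k)\leq|L|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $v=(v_n)\in M^\omega$, so that $E(v)=0$. In this proof $t$ ranges over the numbers $2^{-j}$, $j\geq1$. Rigidity gives $\liminf_{t\to0}\|\alpha_t(v)-v\|_2=0$. By Proposition \ref{doubling}(1) with $N=\C$,
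\begin{equation}\label{hull}
0\in\overline{\operatorname{conv}}\,\{\alpha_t(u)^*\alpha_{-t}(u):u\in\cU(B)\}\qquad\text{for every }t.
\end{equation}

\medskip\noindent
{\bf Step 1: $vav^*\in\cP$ for every $a\in\cU(B)$.}
Put $x=vav^*-E(vav^*)$. This element of $pM^\omega p$ commutes with $B$ and satisfies $E(x)=0$. Moreover,
\[
\eps_t:=\|\alpha_t(x)-x\|_2\leq2\|\alpha_t(v)-v\|_2+\|\alpha_t(a)-a\|_2,
\]
so $\inf_t\eps_t=0$. Let $u\in\cU(B)$. Then $\|[\alpha_{\pm t}(u),x]\|_2\leq2\eps_t$, and hence $\|[\delta_t(u),x]\|_2\leq4\eps_t$. By Lemma \ref{mixing}(1), $\delta_t(u)x$ is orthogonal to $x\delta_t(u)$. Therefore
\[
\|x-\alpha_t(u)^*\alpha_{-t}(u)x\|_2=\|\delta_t(u)x\|_2\leq4\eps_t.
\]
Taking convex combinations and using \eqref{hull}, we get $\|x\|_2\leq4\eps_t$. So $x=0$.

\medskip\noindent
{\bf Step 2: $B'\cap pMp\prec_MA$.}
Suppose not, and take an escaping sequence $(c_m)$ of unitaries of $B'\cap pMp$. Fix $t$ such that $\eps:=\|\alpha_t(v)-v\|_2<\tau(p)/8$. Let $a\in\cU(B)$, and put
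\[
x=\alpha_t(vav^*),\qquad y=E(v\alpha_t(a)v^*),\qquad y'=E(v\delta_t(a)v^*).
\]
We have $\|y'\|_2\leq2$ and $\|x-v\alpha_t(a)v^*\|_2\leq2\eps$. By Step 1, $x\in\cP$, so also $\|x-y\|_2\leq2\eps$. The sequence $(\alpha_t(c_m))$ escapes in $\tM$ and commutes with $x$. Lemma \ref{average} then gives
\[
|\langle x,y'\rangle|=\lim_m|\langle\alpha_t(c_m)\,x\,\alpha_t(c_m)^*,y'\rangle|\leq\|x-y\|_2\|y'\|_2\leq4\eps.
\]
On the other hand, since $x\in\cP$, we have $\langle y',x\rangle=\langle v\delta_t(a)v^*,x\rangle$. This number is within $4\eps$ of
\[
\langle\delta_t(a),\alpha_t(a)\rangle=\tau(p)-\tau(\alpha_t(a)^*\alpha_{-t}(a)).
\]
Thus $|\tau(p)-\tau(\alpha_t(a)^*\alpha_{-t}(a))|\leq8\eps$ for all $a\in\cU(B)$. By \eqref{hull}, $\tau(p)\leq8\eps$, contrary to the choice of $t$.
\end{proof}

\section{Transfer of rigidity and proof of Theorem C}

We assume the hypotheses of Theorem C and put $B=L^\infty(Y)$. Note that $\Gamma$ is non-amenable in both cases. Since $L\Gamma$ is a II$_1$ factor, we may choose a projection $p\in L\Gamma$ of trace $1/r$ and identify $pMp=B\rtimes\Lambda$. Let $(v_s)_{s\in\Lambda}$ be the canonical unitaries.

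\subsection{The dual co-action}

Choose partial isometries $e_1=p,e_2,\dots,e_d\in M$ with $e_i^*e_i\in B$ and $\sum_ie_ie_i^*=1$. (If $r=1$, then $d=1$ and $e_1=1$.) Every $x\in M$ is the orthogonal sum of the elements
\[
x^{(s)}=\sum_{i,j}e_iE_B(e_i^*xe_jv_s^*)v_se_j^*,\qquad s\in\Lambda.
\]
The amplification of $bv_s\mapsto bv_s\otimes v_s$ is the normal unital $*$-homomorphism
\[
\Delta:M\to M\ovt L\Lambda\subset M\ovt pMp,\qquad\Delta(x)=\sum_sx^{(s)}\otimes v_s.
\]
We use the notation of Section \ref{sec.deformation} with $N=M$, so that the deformation acts on the second leg. For $g\in\Gamma$, put $U_g=\Delta(u_g)\in\cU(p\cM p)$, and define a probability measure on $\Lambda$ by $\mu_g(s)=\|u_g^{(s)}\|_2^2$. For every bounded operator $T:L^2(M)\to L^2(\tM)$, orthogonality gives
\begin{equation}\label{parseval}
\|(\id\otimes T)(U_g)\|_2^2=\sum_s\mu_g(s)\|T(v_s)\|_2^2.
\end{equation}

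Call an $M$-bimodule \emph{weakly coarse} if it is weakly contained in $L^2(M)\otimes L^2(M)$. We use the following standard facts; see \cite[Section 2.1]{PV10} for the first two.
\begin{itemize}
\item If $Q\subset M$ is abelian, then $L^2(\langle M,e_Q\rangle)$ is weakly coarse.
\item If a unitary representation $\rho$ of $\Gamma$ on $H_\rho$ is weakly contained in the regular representation, then $L^2(M)\otimes H_\rho$ is weakly coarse, where $au_g$ acts on the left by $au_g\otimes\rho(g)$ and $M$ acts on the right on the first factor.
\item Weak containment is preserved by amplifications, by restriction to subalgebras, and by passing from $M$-bimodules $\cK$ to the $N\ovt M$-bimodules $L^2(N)\otimes\cK$.
\end{itemize}
The next two lemmas follow \cite[Section 3]{PV10} and Popa's spectral gap argument \cite{Po08}. The passage to tensor powers is taken from \cite{Bo12}.

\begin{lem}\label{coarse}
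If $\cK$ is a weakly coarse $M$-bimodule, then the representation $\xi\mapsto U_g\xi U_g^*$ of $\Gamma$ on $L^2(M)\otimes p\cK p$ is weakly contained in the regular representation.
\end{lem}

\begin{proof}
Conjugation by the $u_g$ on the coarse bimodule is a multiple of the regular representation. So it suffices to show that $L^2(M)\otimes p\cK p$, viewed as an $M$-bimodule through $\Delta$, is weakly coarse. We may assume that $\cK$ is the coarse bimodule. As $L\Lambda$-modules, $pL^2(M)$ and $L^2(M)p$ embed into multiples of $\ell^2\Lambda$. We are thus reduced to
\[
\cL=L^2(M)\otimes\ell^2\Lambda\otimes\ell^2\Lambda,\qquad x\cdot\xi\cdot y=\Delta(x)_{12}\,\xi\,\Delta(y)_{13}.
\]
The $pMp$-bimodule $p\cdot\cL\cdot p$ is the direct sum, over $s\in\Lambda$, of the bimodules generated by the vectors $v_s\otimes\delta_e\otimes\delta_e$. The coefficient of this vector is $(x,y)\mapsto\tau(E_B(x)v_sE_B(y)v_s^*)$, which is also the coefficient of $e_Bv_s\in L^2(\langle pMp,e_B\rangle)$. Hence $p\cdot\cL\cdot p$ is weakly coarse, and so is its amplification $\cL$.
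\end{proof}

\subsection{Rigid normalizers}

In case (a), let $\Gamma_0$ be an infinite normal subgroup with the relative property (T). In case (b), let $\Gamma_0=\Gamma_2$.

\begin{lem}\label{uniform}
We have $\sup_{h\in\Gamma_0}\|\alpha_t(U_h)-U_h\|_2\to0$ as $t\to0$.
\end{lem}

\begin{proof}
(a) Consider the representations $\xi\mapsto U_g\xi\alpha_t(U_g)^*$ of $\Gamma$ on $L^2(p\tcM p)$. The vector $p$ is almost invariant as $t\to0$. Apply the relative property (T) to the orthogonal complement of the $\Gamma_0$-invariant vectors, which is $\Gamma$-invariant. It follows that the distance from $p$ to the $\Gamma_0$-invariant vectors tends to $0$, and this gives the result.

(b) Put $M_k=(A\ovt A^{\ovt k})\rtimes\Gamma\supset M$. Let $\cK_k\subset L^2(M_k)$ be the closed span of $(1\otimes(A\ominus\C1)^{\otimes k})M$. This is the $M$-bimodule associated with $\sigma_0^{\otimes k}$, so it is weakly coarse for $k\geq l$. Say that $k$ is \emph{bad} if there is a bounded sequence $\zeta_n\in M\ovt M_k$, lying in $L^2(M)\otimes p\cK_kp$, such that
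\[
\inf_n\|\zeta_n\|_2>0\qquad\text{and}\qquad\|[U_g,\zeta_n]\|_2\to0\quad(g\in\Gamma_1).
\]
Since $\Gamma_1$ is non-amenable, Lemma \ref{coarse} shows that no $k\geq l$ is bad.

If $k$ is bad, then so is $2k$. To see this, let $\zeta_n'$ and $\zeta_n''$ be the copies of $\zeta_n$ in $M\ovt M_{2k}$ that use the first $k$ and the last $k$ additional legs. The products $\zeta_n'^*\zeta_n''$ are bounded, lie in $L^2(M)\otimes p\cK_{2k}p$, and asymptotically commute with $U_g$ for $g\in\Gamma_1$. The two copies of $M\ovt M_k$ form a commuting square over $\cM$, so
\[
\|\zeta_n'^*\zeta_n''\|_2^2=\|E_\cM(\zeta_n\zeta_n^*)\|_2^2\geq\|\zeta_n\|_2^4.
\]
We conclude that $1$ is not bad.

Now take $t_n\to0$ and $h_n\in\Gamma_2$, and put $\zeta_n=\delta_{t_n}(U_{h_n})\in p(\tcM\ominus\cM)p$. For $g\in\Gamma_1$, the unitaries $U_g$ and $U_{h_n}$ commute, so $\|[U_g,\zeta_n]\|_2\leq4\|\alpha_{t_n}(U_g)-U_g\|_2\to0$. Hence $\|\alpha_{2t_n}(U_{h_n})-U_{h_n}\|_2=\|\zeta_n\|_2\to0$.
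\end{proof}

\begin{prop}\label{transfer}
There are $s_n\in\Lambda$ such that the sequence $(v_{s_n})$ is rigid and escapes in $M=A\rtimes\Gamma$.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition \ref{doubling}(2) for $\cG=\{U_h:h\in\Gamma_0\}$. The uniform convergence is Lemma \ref{uniform}.

Since $\Gamma$ is non-amenable, Lemma \ref{coarse} shows that $L^2(M)\otimes pL^2(\langle M,e_A\rangle)p$ has no non-zero $\Delta(L\Gamma)$-central vector. So $\Delta(L\Gamma)\nprec M\ovt A$, and $\{U_g:g\in\Gamma\}$ contains an escaping sequence. This sequence normalizes $\cG$.

By Corollary \ref{cartan}, $L\Gamma_0\nprec B$. So there are $g_n\in\Gamma_0$ with $\mu_{g_n}(s)\to0$ for every $s\in\Lambda$. For $x,y\in M$, the function $s\mapsto\tau(xv_sy)$ vanishes at infinity, and \eqref{parseval} gives
\[
\|E_{M\otimes1}((1\otimes x)U_{g_n}(1\otimes y))\|_2^2=\sum_s\mu_{g_n}(s)|\tau(xv_sy)|^2\to0.
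\]
Hence $\cG''\nprec M\otimes1$.

Proposition \ref{doubling}(2) now provides $h_n\in\Gamma_0$ such that $(U_{h_n})$ escapes. Fix a summable family $(\lambda_g)_{g\in\Gamma}$ of positive numbers. By Lemma \ref{uniform}, choose a sequence $t_k\to0$ of powers of $1/2$ with $\|\alpha_{t_k}(U_h)-U_h\|_2^2\leq4^{-k}$ for all $h\in\Gamma_0$ and $k\geq1$. Define functions $\Lambda\to[0,\infty]$ by
\[
\Phi(s)=\sum_{k\geq1}2^k\|\alpha_{t_k}(v_s)-v_s\|_2^2,\qquad\Psi(s)=\sum_{g\in\Gamma}\lambda_g\|E_A(v_su_g^*)\|_2^2.
\]
By \eqref{parseval}, we have $\int\Phi\,d\mu_{h_n}\leq1$ and $\int\Psi\,d\mu_{h_n}\leq\eps_n$ for some positive numbers $\eps_n\to0$. So we can pick $s_n\in\Lambda$ with $\Phi(s_n)+\Psi(s_n)/\eps_n\leq2$. The bound on $\Phi$ makes $(v_{s_n})$ rigid, and the bound on $\Psi$ makes it escape.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem C]
The unitaries $v_{s_n}$ of Proposition \ref{transfer} normalize $B$, and $B\nprec L\Gamma$ by Corollary \ref{cartan}. Theorem \ref{key} gives $B=B'\cap pMp\prec_MA$.

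The Cartan subalgebra $\bigoplus_ie_iBe_i^*$ of $M$ has $B$ as a corner. So it embeds into $A$, and is therefore unitarily conjugate to $A$. By \cite{FM77}, the orbit equivalence relation of $\Gamma\curvearrowright X$ is isomorphic to the amplification by $r$ of that of $\Lambda\curvearrowright Y$. Theorem \ref{OE} shows that $r=1$ and that the actions are conjugate.
\end{proof}

Theorems A and B follow by Lemma \ref{gaussian}.

\end{document}
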